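\documentclass[peerreview]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hn}{\hat{n}}
\newcommand{\channel}{\mathcal{N}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\Eset}{\mathcal{E}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Qset}{\mathcal{Q}}
\newcommand{\Hset}{\mathcal{H}}
\newcommand{\ens}{\mathsf{e}}
\newcommand{\inC}{\mathsf{C}}
\newcommand{\inR}{\mathsf{R}}
\newcommand{\wm}{\mathsf{m}}
\newcommand{\wj}{\mathsf{j}}
\newcommand{\wk}{\mathsf{k}}
\newcommand{\wh}{\mathsf{h}}
\newcommand{\ww}{\mathsf{w}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
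\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The Capacity of the Bosonic Dirty Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bosonic Gaussian channel is considered whose output is displaced by Gaussian interference, known non-causally to the encoder alone.
The capacity is determined for every lossy, additive-noise, or amplifying phase-insensitive channel, at all signal and interference powers, allowing entangled inputs and joint detection.
It is given by a single-letter formula and is achieved by coherent states.
As a consequence, Costa's theorem fails for these channels: the capacity is strictly decreasing in the interference power.
Costa's strategy, in which the input is independent of the interference, is strictly suboptimal as well.
For the pure-loss channel, any amount of interference reduces the information per photon from infinity to an explicit finite value, which tends to that of homodyne detection as the interference grows.
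The converse rests on a new sharp multimode inequality, which bounds a quantum relative entropy by a classical relative entropy and a transport cost.
Its two limits give the minimum output entropy theorem for these channels and a strengthened Berezin--Lieb entropy inequality.
\end{abstract}

\begin{IEEEkeywords}
Quantum communication, bosonic channel, writing on dirty paper, channel side information, Gaussian optimizers, photon efficiency.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
A transmitter often knows part of the disturbance that will corrupt its signal.
Gel'fand and Pinsker \cite{GP} found the capacity of a classical channel whose random parameters are known to the encoder in advance.
Costa \cite{Costa} then showed that on the Gaussian channel, additive interference known to the encoder does not reduce the capacity at all.
This result, known as writing on dirty paper, underlies digital watermarking \cite{ChenWornell} and optimal coding for the multiple-antenna broadcast channel \cite{WSS}.

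For optical links, the Gaussian channel is replaced by the bosonic channel.
Its capacity without interference is known \cite{GGLMSY,GGCH}, and it exceeds the rates of homodyne and heterodyne detection.
Pereg \cite{Pereg,PeregISIT} introduced the bosonic dirty paper channel in the course of a study of quantum channels with random parameters.
With homodyne or heterodyne detection, the channel is classical and Costa's theorem applies.
For joint detection, Pereg gave a regularized capacity formula and a computable lower bound.
In his example, the lower bound is $1.875$ bits, and the capacity without interference is $2$ bits.
To our knowledge, no upper bound below the interference-free capacity has been available.
It has thus remained open whether Costa's theorem holds at the quantum limit, perhaps with non-Gaussian codes or with squeezed or entangled light.

In this paper, we determine the capacity and find that the answer is negative.
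The capacity is strictly decreasing in the interference power, for every signal power and noise level.
It is also strictly larger than the previous lower bound, since the optimal encoder spends part of its energy on cancelling the interference.
The loss is greatest, in relative terms, for weak signals.
Without interference, the pure-loss channel carries an unbounded number of bits per photon.
With one received photon of interference per mode, it carries at most $3.26$ bits per received signal photon.

The main difficulty is the converse.
The classical converse reveals the interference to the decoder, so it cannot detect a loss.
The single-letterization of Gel'fand and Pinsker is not available either, as it would place quantum outputs inside a classical auxiliary variable.
We prove instead a sharp entropy inequality for a multimode state that is arbitrarily correlated with a classical vector.
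To this end, we mix the classical-quantum pair with its Gaussian counterpart on a beam splitter and measure the reflected port.
We show that the average deficit in the inequality cannot grow as the reflectivity increases, and that it is nonnegative in the limit of full reflection.
The first step reduces to a scalar inequality between means, which we prove by a convex-order argument.

Section~\ref{sec:definitions} presents the model, and Section~\ref{sec:related} reviews related work.
Section~\ref{sec:main} states the capacity theorem, its consequences, and the entropy inequality.
Section~\ref{sec:discussion} contains a summary and open problems.
All proofs are in the appendices.

\section{Definitions}
\label{sec:definitions}
\subsection{Notation, States, and Information Measures}
Logarithms are natural, and rates are in nats unless stated otherwise.
The annihilation operators of $n$ input modes and $n$ output modes are $\ha_i$ and $\hb_i$, respectively.
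In either system, $\hn$ is the total photon number, $|\alpha\rangle$ is the coherent state with amplitude $\alpha\in\mathbb{C}^n$, and $\Dset_y$ denotes conjugation by the displacement operator with amplitude $y\in\mathbb{C}^n$.
We write $\gamma_v$ for the law on $\mathbb{C}^n$ with independent circularly-symmetric Gaussian entries, $\E|Y_i|^2=v$.
The thermal state $\tau_x=\int\kb{y}\,\gamma_x(dy)$ has entropy $ng(x)$, where
\begin{align}
g(x)=(x+1)\log(x+1)-x\log x\,,\qquad g'(x)=\log(1+1/x)\,.
\end{align}
The von Neumann entropy is $H(\cdot)$, and $D(\cdot\|\cdot)$ is the classical or quantum relative entropy.
For a state of finite energy and $x>0$,
\begin{align}
D(\sigma\|\tau_x)=-H(\sigma)+ng(x)+g'(x)\big(\trace(\sigma\hn)-nx\big)\,.
\label{eq:Dthermal}
\end{align}

\subsection{Bosonic Channels with Random Parameters}
For $\eta>0$ and $N\geq\max\{0,\eta-1\}$, the phase-insensitive Gaussian channel $\channel=\channel_{\eta,N}$ is specified by
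\begin{align}
\channel_{\eta,N}(\kb{\alpha})=\Dset_{\sqrt{\eta}\alpha}(\tau_N)\,.
\end{align}
The same symbol is used for any number of modes.
This family consists of the lossy ($\eta<1$), additive-noise ($\eta=1$), and amplifier ($\eta>1$) channels.
The case $N=0$ is that of pure loss, and it includes the noiseless channel.

The \emph{bosonic dirty paper channel} maps an $n$-mode input $\rho$ to
\begin{align}
\Dset_S\big(\channel(\rho)\big)\,,\qquad S\sim\gamma_Q\,,
\end{align}
where $Q>0$ is the received interference power.
Alice may use $N_A>0$ photons per mode, and $P=\eta N_A$ is the received signal power.
In \cite{Pereg}, interference of power $N_S$ acts before a beam splitter whose environment has $N_E$ photons. This is the case $Q=\eta N_S$, $N=(1-\eta)N_E$.

\subsection{Coding}
\begin{definition}
An $(e^{nR},n)$ code with non-causal channel side information (CSI) consists of $n$-mode states $\rho^{m,s}$, measurable in $s\in\mathbb{C}^n$, and a decoding POVM $\{\Lambda_m\}$, where $m\in[1:e^{nR}]$.
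The message $M$ is uniform and independent of $S$, and the code satisfies
\begin{align}
\E\,\trace(\rho^{M,S}\hn)\leq nN_A\,.
\label{eq:power}
\end{align}
The error probability is $1-\E\,\trace[\Lambda_M\Dset_S(\channel(\rho^{M,S}))]$.
The capacity $C(P,Q,N)$ is the supremum of the rates for which the error probability can be made to vanish as $n\to\infty$.
\end{definition}
The input states may be entangled across all modes.
The notation anticipates that the capacity depends on $\eta$ and $N_A$ only through $P$.

\section{Related Work}
\label{sec:related}
\subsection{Without Interference}
\begin{theorem}[see \cite{GGLMSY,GGCH,GHG}]
\label{theo:clean}
Every $n$-mode input satisfies $H(\channel(\rho))\geq ng(N)$. The capacity without interference is
\begin{align}
C_0(P,N)=g(P+N)-g(N)\,.
\end{align}
\end{theorem}

\subsection{Dirty Paper Coding}
Regularized capacity formulas for quantum channels with non-causal CSI appear in \cite{BCN,AHW,Pereg}.
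For the bosonic channel, Pereg \cite{Pereg,PeregISIT} evaluated Costa's choice, namely a Gaussian amplitude $X$ independent of $S$ and the auxiliary $X+tS$. It achieves
\begin{align}
\inR_{\text{DPC}}(t)=g(P+Q+N)-g\left(\frac{(1-t)^2PQ}{P+t^2Q}+N\right)-\log\frac{P+t^2Q}{P}\,.
\label{eq:DPC}
\end{align}
Hence, $\sup_t\inR_{\text{DPC}}(t)\leq C(P,Q,N)\leq C_0(P,N)$. We will see that both inequalities are always strict.

\subsection{Gaussian Optimizers}
The minimum output entropy at a given input entropy was found for one mode in \cite{DTG}.
Multimode results were recently obtained by Beigi and Mehrabi \cite{BeigiMehrabi}, and in a preprint by OpenAI \cite{EPnI} that proves the entropy photon-number inequality.
Adesso, Lami, and Giovannetti \cite{ALG} determined the capacity of all single-mode Gaussian channels without random parameters.
In those works, the input is independent of whatever is added to it. In our setting, it may depend on the interference in any manner.

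Our proof draws on several earlier ideas.
Interpolation along a Gaussian semigroup is used in \cite{KonigSmith}, and the intertwining argument in Lemma~\ref{lemm:production} is that of Carlen and Maas \cite{CarlenMaas}.
Rotating two systems and conditioning on one of them goes back to the method of Geng and Nair \cite{GengNair}, and gradual conditioning on Gaussian observations to Eldan \cite{Eldan}.
The weighted norms in Appendix~\ref{app:tools} come from the theory of operator means and monotone metrics \cite{KuboAndo,Petz}.
The closest use of such norms is in \cite{EPnI}, where a thermal-balance defect is controlled at a regularized minimizer by a four-weight interpolation theorem.
Here, the norms are compared along a flow of measured states, through a different scalar inequality.
We do not use the results of \cite{BeigiMehrabi,EPnI,ALG}.

\section{Main Results}
\label{sec:main}
\subsection{Capacity}
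Call a triple $(T,v,\Delta)$ \emph{feasible} if $0\leq v\leq T$, $0<\Delta\leq Q$, and
\begin{align}
\big(\sqrt{T-v}-\sqrt{Q-\Delta}\big)^2+\big(\sqrt{v}-\sqrt{\Delta}\big)^2\leq P\,.
\label{eq:feasible}
\end{align}
Define
\begin{align}
\inR(T,v,\Delta)&\triangleq g(T+N)-g(v+N)-\log\frac{Q}{\Delta}\,,\\
\inC(P,Q,N)&\triangleq\max_{(T,v,\Delta)\text{ feasible}}\inR(T,v,\Delta)\,.
\label{eq:formula}
\end{align}
The maximum is attained, since $T$ is bounded and $\inR\to-\infty$ as $\Delta\to0$.

\begin{theorem}
\label{theo:main}
The capacity of the bosonic dirty paper channel is
\begin{align}
C(P,Q,N)=\inC(P,Q,N)\,.
\end{align}
It is achieved with coherent states that satisfy the photon constraint for every message and every interference sequence.
\end{theorem}
The proof is given in Appendix~\ref{app:main}.

\begin{remark}
Alice splits the interference into a component along her codeword, of power $Q-\Delta$, and a residual, of power $\Delta$.
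She stretches the first to power $T-v$ and shrinks the second to power $v$.
The two terms in (\ref{eq:feasible}) are the energies of these operations.
Bob treats the shrunken residual as thermal noise, and $\log(Q/\Delta)$ is the rate spent on finding a suitable codeword.
\end{remark}

\subsection{The Failure of Costa's Theorem}
Define the \emph{effective noise}
\begin{align}
\nu(v)\triangleq\frac{1}{g'(v+N)}-v\,,\qquad v>0\,.
\end{align}
The function $1/g'(x)$ is the logarithmic mean of $x$ and $x+1$. It exceeds their geometric mean, so its derivative $[x(x+1)g'(x)^2]^{-1}$ exceeds $1$.
Thus $\nu$ is positive and strictly increasing. Its limit at infinity is $N+\frac12$.

\begin{corollary}
\label{coro:main}
For all $P,Q>0$ and $N\geq0$:
\begin{enumerate}[1)]
\item
$C(P,Q,N)$ is strictly decreasing in $Q$, and $C(P,Q,N)<C_0(P,N)$.
\item
Every maximizer in (\ref{eq:formula}) has $T<P+Q$, and $C(P,Q,N)>\sup_t\inR_{\text{DPC}}(t)$.
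\item
The capacity satisfies
\begin{align}
\log\left(1+\frac{P}{\nu(P+Q)}\right)\leq C(P,Q,N)\leq\frac{P}{\nu(Q)}\,.
\label{eq:sandwich}
\end{align}
Hence, the capacity per received signal photon is $\sup_{P>0}C(P,Q,N)/P=1/\nu(Q)$.
\item
Under strong interference,
\begin{align}
\lim_{Q\to\infty}C(P,Q,N)=\sup_{v\geq0}\left[1+2\log\big(\sqrt{P}+\sqrt{v}\big)-g(v+N)\right]\,.
\end{align}
\end{enumerate}
\end{corollary}
The proof is given in Appendix~\ref{app:coro}.

\begin{example}
The example in \cite{Pereg} has $N_A=N_S=2$, $\eta=\frac12$, and $N_E=0$, that is, $P=Q=1$ and $N=0$.
Numerically, the maximum in (\ref{eq:formula}) is at $(T,v,\Delta)\approx(1.89,0.02,0.63)$, and the capacity is approximately $1.878$ bits.
The lower bound of $1.875$ bits was therefore close, and almost all of the gap to $2$ bits is a true loss.
\end{example}

\begin{example}
Consider the pure-loss channel as $P\to0$.
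Then $C_0(P,0)\sim P\log(1/P)$, whereas $C(P,Q,0)\sim P/\nu(Q)$.
The ratio $C/C_0$ thus tends to zero for every $Q>0$.
For $Q=1$, the capacity per photon is $1/(1-\log2)\approx3.26$ bits.
As $Q\to\infty$, it decreases to $2$ nats, which is the slope of the homodyne rate $\frac12\log(1+4P)$.
In this limit, joint detection and nonclassical light give no gain in photon efficiency.
\end{example}

\subsection{An Entropy Inequality}
\label{subsec:ineq}
An \emph{ensemble} $\ens=(\mu,\{\rho_y\})$ consists of a probability measure $\mu$ on $\mathbb{C}^n$ and a measurable family of $n$-mode states. Its output state and its cost are
\begin{align}
\sigma=\int\Dset_y\big(\channel(\rho_y)\big)\,\mu(dy)\,,\qquad
\Eset=\eta\int\trace(\rho_y\hn)\,\mu(dy)\,.
\label{eq:ensemble}
\end{align}
If $\Eset=0$, then $\sigma$ is the output for a classical light source whose received amplitude has the law $\mu$.
In general, $\Eset$ measures the departure from such a source. Up to normalization and the vacuum energy, it is the classical-quantum transport cost of Golse and Paul \cite{GolsePaul}.

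\begin{theorem}
\label{theo:ineq}
For every number of modes, every ensemble, and every $v>0$,
\begin{align}
D(\sigma\|\tau_{v+N})\leq D(\mu\|\gamma_v)+\frac{\Eset}{\nu(v)}\,.
\label{eq:ineq}
\end{align}
The constant $1/\nu(v)$ is optimal.
\end{theorem}
The proof is given in Appendix~\ref{app:ineq}. It does not use Theorem~\ref{theo:clean}.

\begin{remark}
For classical vectors $(X,Y)$ and independent noise $Z\sim\gamma_\nu$, the chain rule gives
$D(P_{X+Z}\|\gamma_{v+\nu})\leq D(P_Y\|\gamma_v)+\E|X-Y|^2/\nu$.
See \cite{AltschulerChewi} for this principle, and \cite{PolyanskiyWu} for transport bounds in converse proofs.
In the quantum case, the chain rule and Theorem~\ref{theo:clean} yield (\ref{eq:ineq}) only with the constant $g'(N)=1/\nu(0^+)$, which is infinite for pure loss.
The loss in capacity comes from the improvement to $1/\nu(v)$.
\end{remark}

\begin{remark}
For $N>0$, take $\mu=\gamma_v$ and $\rho_y=\rho$ of finite energy, and let $v\to0$. By (\ref{eq:Dthermal}), we recover $H(\channel(\rho))\geq ng(N)$.
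At the other end, let $\mu$ have finite second moments and differential entropy $h(\mu)$, and let $v\to\infty$. Then
\begin{align}
H(\sigma)\geq h(\mu)-n\log\pi-\frac{\Eset}{N+\frac12}\,.
\end{align}
For the noiseless channel and $\Eset=0$, this is the Berezin--Lieb bound for mixtures of coherent states \cite{Berezin,Lieb}. It now extends to arbitrary states, at a price of $2$ nats per photon.
\end{remark}

\section{Summary and Discussion}
\label{sec:discussion}
We have determined the capacity of the bosonic dirty paper channel under arbitrary encoding and joint detection.
Coherent states with Gaussian amplitudes are optimal, but known interference always reduces the capacity.

The difference from the classical setting can be read from the identity $g'(v+N)=1/(v+\nu(v))$.
If $\nu$ were constant, then (\ref{eq:formula}) would be Costa's optimization, and the interference would have no effect.
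For a bosonic mode, $\nu$ increases with the classical fluctuations that are present, up to the vacuum level $N+\frac12$.
Theorem~\ref{theo:ineq} shows that no encoding avoids this increase.

We have not treated parameter estimation at the decoder.
The capacity-distortion region of the bosonic channel, in the sense of \cite{Pereg}, requires an optimization over Bob's estimation measurement as well, and it remains open.
Another question concerns multimode broadcast channels.
The classical solution \cite{WSS} relies on dirty paper coding being lossless, and by Corollary~\ref{coro:main} this step does not carry over.

\appendices

\section{Information Theoretic Tools}
\label{app:tools}
We use the chain rule, data processing, and joint lower semicontinuity of the relative entropy, the Gibbs variational principle, and the continuity of the entropy on sets of bounded energy \cite{OhyaPetz,HolevoBook}.
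In this appendix, $N,v>0$ are fixed, and
\begin{align}
x=v+N\,,\qquad\beta=g'(x)\,,\qquad\nu=\nu(v)\,,\qquad\kappa=\frac{\nu}{N+1}\in(0,1)\,.
\label{eq:params}
\end{align}

\subsection{Gaussian Identities}
An operator $X$ is called \emph{smooth} if $\hn^kX\hn^l$ is of trace class for all $k,l\geq0$.
Gaussian channels and multiplication by $\ha_i$ or $\ha_i^\dagger$ preserve smoothness.
For smooth $X$, any channel $\channel'=\channel_{\eta',N'}$, and $u>0$,
\begin{align}
\sqrt{\eta'}\,\channel'(\ha_iX)&=\hb_i\channel'(X)+N'[\hb_i,\channel'(X)]\,,\label{eq:G1}\\
\channel'([\ha_i,X])&=\sqrt{\eta'}\,[\hb_i,\channel'(X)]\,,\label{eq:G2}\\
\int y_i\,\Dset_y(X)\,\gamma_u(dy)&=-u\,[\hb_i,\channel_{1,u}(X)]\,.\label{eq:G3}
\end{align}
To verify them, use the characteristic function $\chi(z)=\trace(Xe^{z\cdot\ha^\dagger}e^{-z^*\cdot\ha})$.
The operators $\ha_iX$, $[\ha_i,X]$, $\Dset_y(X)$, and $\channel'(X)$ correspond to
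$-\partial\chi/\partial z_i^*$, $-z_i\chi$, $e^{z\cdot y^*-z^*\cdot y}\chi$, and $e^{-N'|z|^2}\chi(\sqrt{\eta'}z)$, respectively.

\subsection{Weighted Norms}
Let $\sigma$ be a faithful state with eigenvalues $p_k$, and take matrix elements in its eigenbasis.
For a positive function $\ww(p,q)$, a bounded operator $f$, and a trace-class operator $X$, define
\begin{align}
\Qset_\ww(f)=\sum_{k,l}|f_{kl}|^2\,\ww(p_l,p_k)\,,\qquad
\norm{X}_\ww^2=\sum_{k,l}\frac{|X_{kl}|^2}{\ww(p_l,p_k)}\,.
\end{align}
Then
\begin{align}
\norm{X}_\ww^2=\sup_f\left\{2\,\mathrm{Re}\,\trace(f^\dagger X)-\Qset_\ww(f)\right\}\,,
\label{eq:dual}
\end{align}
where $f$ may range over all bounded operators, or only over finite matrices.
The weights $p$ and $q$ give $\Qset_p(f)=\trace(\sigma f^\dagger f)$ and $\Qset_q(f)=\trace(\sigma ff^\dagger)$.
We also need the weights
\begin{align}
L(p,q)&=\int_0^1p^uq^{1-u}\,du=\left(\int_0^1\frac{du}{up+(1-u)q}\right)^{-1}=\frac{p-q}{\log(p/q)}\,,\label{eq:logmean}\\
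\wm(p,q)&=L\big((x+1)p,\,xq\big)\,,\qquad
\wh_\xi(p,q)=\left(\frac{\xi}{p}+\frac{1-\xi}{q}\right)^{-1},\quad0<\xi<1\,.
\end{align}

\begin{lemma}
\label{lemm:harmonic}
If a nonnegative quadratic form satisfies $A\leq\Qset_p$ and $A\leq\Qset_q$ on finite matrices, then $A\leq\Qset_{\wh_\xi}$ on finite matrices.
\end{lemma}
\begin{proof}
Multiply the entries of $f$ by $\wh_\xi/p$ to obtain $f'$, and by $\wh_\xi/q$ to obtain $f''$.
Then $f=\xi f'+(1-\xi)f''$. By convexity, $A(f)\leq\xi\Qset_p(f')+(1-\xi)\Qset_q(f'')=\Qset_{\wh_\xi}(f)$.
\end{proof}

\subsection{Entropy Production}
Let $\Pset_t=\channel_{e^{-t},(1-e^{-t})x}$ be the attenuator semigroup with fixed point $\tau_x$. For a smooth faithful state $\sigma$, set
\begin{align}
Z_i(\sigma)=(x+1)\hb_i\sigma-x\sigma\hb_i\,,\qquad
\mathsf{I}(\sigma)=\sum_{i=1}^n\norm{Z_i(\sigma)}_\wm^2\,.
\end{align}

\begin{lemma}
\label{lemm:production}
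Let $\sigma=\channel_{1,\delta}(\sigma')$, where $\sigma'$ is a smooth state and $\delta>0$. Then $\sigma$ is faithful, and for all $t\geq0$,
\begin{align}
D(\sigma\|\tau_x)-D(\Pset_t\sigma\|\tau_x)\leq t\,\mathsf{I}(\sigma)\,,\qquad
\mathsf{I}(\sigma)\leq c\,\big(1+\trace(\sigma\hn)\big)\,,
\end{align}
where $c$ depends only on $n$, $x$, and $\delta$.
\end{lemma}
\begin{proof}
The displacements of any nonzero vector span a dense subspace, so $\sigma=\int\Dset_y(\sigma')\gamma_\delta(dy)$ is faithful.
So is $\sigma_t=\Pset_t\sigma$, which has the same form with $e^{-t}\delta$ in place of $\delta$.

By (\ref{eq:G3}) and the Cauchy--Schwarz inequality,
$|\trace(f^\dagger[\hb_i,\sigma])|^2\leq\delta^{-1}\min\{\Qset_p(f),\Qset_q(f)\}$. Also,
\begin{align*}
|\trace(f^\dagger\hb_i\sigma)|^2\leq\trace(\sigma\hb_i^\dagger\hb_i)\,\Qset_p(f)\,,\qquad
|\trace(f^\dagger\sigma\hb_i)|^2\leq\trace(\sigma\hb_i\hb_i^\dagger)\,\Qset_q(f)\,.
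\end{align*}
Since $Z_i=\hb_i\sigma+x[\hb_i,\sigma]=\sigma\hb_i+(x+1)[\hb_i,\sigma]$, we obtain
$|\trace(f^\dagger Z_i)|^2\leq c'(1+\trace(\sigma\hn))\min\{\Qset_p(f),\Qset_q(f)\}$.
The bound on $\mathsf{I}(\sigma)$ now follows from Lemma~\ref{lemm:harmonic}, (\ref{eq:dual}), and $\wm\geq xL\geq x\wh_{1/2}$.

Next, (\ref{eq:G1}) and (\ref{eq:G2}) give $Z_i(\sigma_t)=e^{-t/2}\Pset_t(Z_i(\sigma))$.
For a weight $ap+bq$ with $a,b>0$, the norm does not increase when a channel is applied to both $X$ and $\sigma$.
This follows from (\ref{eq:dual}) and the Kadison--Schwarz inequality for the adjoint channel.
By the second expression in (\ref{eq:logmean}), the same holds for $\wm$. Hence $\mathsf{I}(\sigma_t)\leq\mathsf{I}(\sigma)$.

It remains to show that $D(\sigma\|\tau_x)-D(\sigma_t\|\tau_x)=\int_0^t\mathsf{I}(\sigma_r)\,dr$.
By smoothness, $\sigma_r$ is continuously differentiable in trace norm. It solves the Lindblad equation with jump operators $\sqrt{x+1}\,\hb_i$ and $\sqrt{x}\,\hb_i^\dagger$.
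In the eigenbasis of $\sigma_r$, let $d_{ikl}=|(\hb_i)_{kl}|^2((x+1)p_l-xp_k)$. Then
\begin{align}
\mathsf{I}(\sigma_r)=\sum_{i,k,l}d_{ikl}\left(\beta+\log\frac{p_l}{p_k}\right)\,,\qquad
\frac{d}{dr}\trace(\sigma_r\hn)=-\sum_{i,k,l}d_{ikl}\,,
\label{eq:Isum}
\end{align}
and the terms of the first sum are nonnegative.
The function $\phi_\epsilon(p)=-\int_0^p\log(u+\epsilon)\,du$ is analytic near $[0,1]$, so
\begin{align*}
\frac{d}{dr}\trace\,\phi_\epsilon(\sigma_r)=-\trace\big[\dot{\sigma}_r\log(\sigma_r+\epsilon)\big]
=\sum_{i,k,l}d_{ikl}\log\frac{p_l+\epsilon}{p_k+\epsilon}\,.
\end{align*}
The last sum is dominated by $\sum|d_{ikl}\log(p_l/p_k)|\leq\mathsf{I}(\sigma)+\beta\sum|d_{ikl}|$, which is bounded uniformly in $r$.
As $\epsilon\downarrow0$, we have $\trace\,\phi_\epsilon(\sigma_r)\uparrow H(\sigma_r)+1$.
Integrating over $r$, passing to the limit, and using (\ref{eq:Dthermal}) and (\ref{eq:Isum}) completes the proof.
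\end{proof}

\subsection{A Comparison of Means}
The sharp constant in Theorem~\ref{theo:ineq} comes from the following scalar inequality.

\begin{lemma}
\label{lemm:means}
There exists $\xi\in(0,1)$ such that the weight $\wj=\kappa p+\frac{\kappa^2}{1-\kappa}\wh_\xi$ satisfies
\begin{align}
\frac{|Z|^2}{\wm}\leq\frac{|Z-X|^2}{vL}+\frac{|X|^2}{N+1}\left(\frac1L+\frac1\wj\right)
\label{eq:means}
\end{align}
for all $p,q>0$ and $Z,X\in\mathbb{C}$.
\end{lemma}
\begin{proof}
For $0\leq u\leq1$, let
\begin{align*}
F(u)=\frac{xe^{\beta u}-v}{N+1}\,,\qquad\Phi(u)=\int_0^uF(r)\,dr\,.
\end{align*}
The function $F$ is positive, strictly increasing, convex, and log-concave, with $F(1)=1$ and $\Phi(1)=\kappa$.
Define $\wk=\int_0^1F(u)p^uq^{1-u}\,du$, so that $\wm=vL+(N+1)\wk$. By the Cauchy--Schwarz inequality,
\begin{align*}
\frac{|Z|^2}{\wm}\leq\frac{|Z-X|^2}{vL}+\frac{|X|^2}{(N+1)\wk}\,.
\end{align*}
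It therefore suffices to prove $1/\wk\leq1/L+1/\wj$, or equivalently,
\begin{align}
\wk L-\kappa p\,(L-\wk)\geq\frac{\kappa^2}{1-\kappa}\,\wh_\xi\,(L-\wk)\,.
\label{eq:goal}
\end{align}
By homogeneity, we may take $q=1$ and $p=e^\omega$.

Log-concavity gives $F(u-r)/F(u)\leq F(1-r)$ for $0\leq r\leq u$. Integrating over $r$ yields $\Phi\leq\kappa F$.
We can thus define probability densities $f_0$ on $[0,1]$ and $f_1$ on $[0,2]$ by
\begin{align*}
f_0(u)=\frac{1-F(u)}{1-\kappa}\,,\qquad
f_1(u)=\frac{\Phi(u)}{\kappa^2}\,,\qquad
f_1(1+u)=\frac{\kappa F(u)-\Phi(u)}{\kappa^2}\qquad(0<u<1)\,.
\end{align*}
Let $A_0\sim f_0$ and $A_1\sim f_1$. Then $L-\wk=(1-\kappa)\E e^{\omega A_0}$.
The convolution of $F$ with the indicator of $[0,1]$ equals $\Phi(u)$ at $u$ and $\kappa-\Phi(u)$ at $1+u$. Hence, the left-hand side of (\ref{eq:goal}) is $\kappa^2\E e^{\omega A_1}$.
Finally, $1/\wh_\xi=\E e^{-\omega J}$ for an independent $J\sim\text{Bernoulli}(\xi)$. So (\ref{eq:goal}) states that
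\begin{align}
\E e^{\omega(A_1-J)}\geq\E e^{\omega A_0}\qquad\text{for all }\omega\in\mathbb{R}\,.
\label{eq:order}
\end{align}
We choose $\xi=\E A_1-\E A_0$.

\emph{Step 1: $0<\xi<1$.}
On $[0,1]$, $f_0$ decreases and $f_1$ increases, so $\E A_0<\frac12<\E A_1$.
By convexity, $(1-F(u))/(1-u)$ is nondecreasing. Thus $A_0$ stochastically dominates the density $2(1-u)$, and $\E A_0\geq\frac13$.
Now let $\lambda=\int_0^1\Phi=\int_0^1(1-u)F(u)\,du$. Direct integration gives
\begin{align*}
\E A_1=2-\frac{(1+\kappa)\lambda}{\kappa^2}\,.
\end{align*}
If $\kappa\geq\frac12$, then $\lambda\geq\int_0^1\Phi F=\kappa^2/2$ gives $\E A_1\leq\frac54$.
If $\kappa<\frac12$, compare $F$ with $F_*(u)=\max\{0,1-\frac{1-u}{2\kappa}\}$, which has the same integral.
The difference $F-F_*$ is positive on $[0,1-2\kappa]$, convex on $[1-2\kappa,1]$, and zero at $1$. It therefore changes sign once, from positive to negative.
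It follows that $\lambda\geq\int_0^1(1-u)F_*(u)\,du=\frac23\kappa^2$.
In both cases $\E A_1<\frac43$, and so $\xi<1$.

\emph{Step 2: convex order.}
Let $d$ be the density of $A_1-J$ minus that of $A_0$. By the choice of $\xi$, it integrates every affine function to zero.
Outside $[0,1]$, we have $d\geq0$. On $(0,1)$,
\begin{align*}
d(u)=(1-\xi)f_1(u)+\xi f_1(1+u)-f_0(u)=c_0+c_1u+c_2e^{\beta u}
\end{align*}
for some constants $c_0,c_1,c_2$. Thus $d$ is either convex or concave there, and $d(1^-)=(1-\xi)/\kappa>0$.
In either case, $\{d<0\}$ is an interval.
Let $\ell$ be the affine function that agrees with $e^{\omega u}$ at its endpoints.
Then $(e^{\omega u}-\ell(u))\,d(u)\geq0$ for all $u$, and integration gives (\ref{eq:order}).
\end{proof}

\section{Proof of Theorem~\ref{theo:ineq}}
\label{app:ineq}
For optimality, let $\mu$ be the translate of $\gamma_v$ by $vz$, where $z\in\mathbb{C}^n$, and let every $\rho_y$ be the coherent state with amplitude $\nu(v)z/\sqrt{\eta}$.
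Both sides of (\ref{eq:ineq}) then equal $(v+\nu(v))|z|^2$. We now prove the inequality.

\subsection{Reduction to Regular Ensembles}
Let $\Hset_K$ be the subspace of at most $K$ photons, with projector $\Pi_K$.
An ensemble is called \emph{regular} if $\mu$ has bounded support, $D(\mu\|\gamma_v)<\infty$, and every $\rho_y$ is supported on $\Hset_K$.

Suppose that the right-hand side of (\ref{eq:ineq}) is finite.
Condition $\mu$ on $\{|y|\leq K\}$, replace $\rho_y$ by $\Pi_K\rho_y\Pi_K+(1-\trace(\Pi_K\rho_y))\kb{0}$, and replace $N$ by $N+1/K$.
As $K\to\infty$, the right-hand side converges to its original value, and both states on the left converge in trace norm.
By lower semicontinuity, it suffices to treat regular ensembles with
\begin{align}
\delta\equiv N-\max\{0,\eta-1\}>0\,.
\end{align}
Then $\channel=\channel_{1,\delta}\circ\channel_{\eta,N-\delta}$, so Lemma~\ref{lemm:production} applies to the output of every regular ensemble.

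We fix $K$ and use the notation (\ref{eq:params}). Constants $c$ depend only on $n,K,\eta,N$, and $v$. Our goal is to show that
\begin{align}
G(\ens)\equiv D(\sigma\|\tau_x)-D(\mu\|\gamma_v)-\Eset/\nu\leq0\,.
\end{align}
For a regular ensemble, write $\sigma_y=\Dset_y(\channel(\rho_y))$ and $Z_i=Z_i(\sigma)$, and define
\begin{align}
X_i=\sqrt{\eta}\int\Dset_y\big(\channel(\ha_i\rho_y)\big)\,\mu(dy)\,,\qquad
\Eset_0=\eta\sum_{i=1}^n\int|\trace(\rho_y\ha_i)|^2\,\mu(dy)\,.
\end{align}
All weighted norms below refer to $\sigma$. By (\ref{eq:G1}),
\begin{align}
Z_i-X_i=\int y_i\sigma_y\,\mu(dy)+v[\hb_i,\sigma]\,.
\label{eq:ZminusX}
\end{align}

\begin{lemma}
\label{lemm:key}
Every regular ensemble satisfies
\begin{align}
\mathsf{I}(\sigma)\leq\sum_{i=1}^n\left[\frac{\norm{Z_i-X_i}_L^2}{v}+\frac{\norm{X_i}_L^2}{N+1}\right]-\frac{\Eset_0}{N+1}+\frac{\Eset}{\nu}\,.
\end{align}
\end{lemma}
\begin{proof}
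Apply (\ref{eq:means}) to each matrix element. Since $\nu=(N+1)\kappa$, it remains to show that $\sum_i\norm{X_i}_\wj^2\leq\Eset/\kappa-\Eset_0$.
Let $\Eset_i$ and $\Eset_{0,i}$ be the contributions of mode $i$ to $\Eset$ and $\Eset_0$.
For a finite matrix $f$, let $f_y$ be its image under the adjoint of $\Dset_y\circ\channel$, and set $A(f)=\int|\trace(\rho_yf_y)|^2\mu(dy)$.
The Kadison--Schwarz inequality gives
\begin{align*}
A(f)\leq\int\trace(\rho_yf_y^\dagger f_y)\,\mu(dy)\leq\Qset_p(f)\,,
\end{align*}
and likewise $A(f)\leq\Qset_q(f)$. By Lemma~\ref{lemm:harmonic}, $A(f)\leq\Qset_{\wh_\xi}(f)$.

Now, $\trace(f^\dagger X_i)=\sqrt{\eta}\int\trace(\rho_yf_y^\dagger\ha_i)\,\mu(dy)$.
Split the integrand into the product of the means of $f_y^\dagger$ and $\ha_i$ in $\rho_y$, and their covariance. Applying the Cauchy--Schwarz inequality to each part,
\begin{align*}
2|\trace(f^\dagger X_i)|
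&\leq2\sqrt{A(f)\,\Eset_{0,i}}+2\sqrt{(\Qset_p(f)-A(f))(\Eset_i-\Eset_{0,i})}\\
&\leq\frac{\kappa}{1-\kappa}A(f)+\frac{1-\kappa}{\kappa}\Eset_{0,i}+\kappa\big(\Qset_p(f)-A(f)\big)+\frac{\Eset_i-\Eset_{0,i}}{\kappa}\\
&\leq\Qset_\wj(f)+\frac{\Eset_i}{\kappa}-\Eset_{0,i}\,.
\end{align*}
The claim follows from (\ref{eq:dual}).
\end{proof}

\subsection{The Measured Flow}
Given a regular ensemble and $t>0$, set $\theta=1-e^{-t}$ and perform the following.
\begin{enumerate}[(i)]
\item
Draw independent vectors $Y\sim\mu$ and $W\sim\gamma_v$, and form
\begin{align}
Y_t=\sqrt{1-\theta}\,Y+\sqrt{\theta}\,W\,,\qquad U=\sqrt{\theta}\,Y-\sqrt{1-\theta}\,W\,.
\end{align}
\item
Mix $\rho_Y$ with the vacuum on a beam splitter of transmissivity $1-\theta$.
Send the reflected beam through $\channel$, and measure it by heterodyne detection. Denote the outcome by $V$.
\end{enumerate}
On a coherent input $|\alpha\rangle$, step (ii) transmits $|\sqrt{1-\theta}\,\alpha\rangle$, and $V-\sqrt{\theta\eta}\,\alpha\sim\gamma_{N+1}$.
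This determines its action on $\Hset_K$, since $e^{|\alpha|^2}\kb{\alpha}$ is a generating function for the matrix units of the number basis.

The \emph{record} is $O=(U,V)$.
Let $\ens_t^O$ be the ensemble that consists of the law $\mu^O$ of $Y_t$ given $O$, and of the states of the transmitted beam given $(Y_t,O)$. Denote its output by $\sigma^O$.
Its states are supported on $\Hset_K$, and its expected cost is $(1-\theta)\Eset$.
Since $Y=\sqrt{1-\theta}\,Y_t+\sqrt{\theta}\,U$, the support of $\mu^O$ is bounded.
Let $\gamma_*=\gamma_v\otimes\gamma_{N+1}$. By the chain rule and the rotation invariance of $\gamma_v\otimes\gamma_v$,
\begin{align}
\E D(\mu^O\|\gamma_v)+D(P_O\|\gamma_*)=D(\mu\|\gamma_v)+\E D(P_{V|Y}\|\gamma_{N+1})\,.
\label{eq:chain}
\end{align}
The last term is finite by (\ref{eq:Bt}) below. Hence $\ens_t^O$ is almost surely regular.
Define $\varphi_\ens(t)=\E\,G(\ens_t^O)$ and $\varphi_\ens(0)=G(\ens)$.

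We need two properties of this construction. First,
\begin{align}
\E\,\sigma^O=\Pset_t\sigma\,,\qquad
\E[U_i\sigma^O]=\sqrt{\theta}\,\Pset_t(Z_i-X_i)\,,\qquad
\E[V_i\sigma^O]=\sqrt{\theta}\,\Pset_t(X_i)\,.
\label{eq:moments}
\end{align}
Indeed, given $Y$ and $W$, the output averaged over $V$ is $\Dset_{\sqrt{\theta}W}(\channel_{1-\theta,\theta N}(\sigma_Y))$, which gives the first identity.
Weighting this by $U_i$ and using (\ref{eq:G3}),
\begin{align*}
\E[U_i\sigma^O]=\sqrt{\theta}\,\Pset_t\Big(\int y_i\sigma_y\,\mu(dy)\Big)+\sqrt{\theta(1-\theta)}\,v\,[\hb_i,\Pset_t\sigma]\,.
\end{align*}
The second identity follows from (\ref{eq:G2}) and (\ref{eq:ZminusX}).
For the third, the transmitted state weighted by $V_i$ has the average $\sqrt{\theta\eta}\,\channel_{1-\theta,0}(\ha_i\rho_Y)$ given $Y$, as is seen on coherent inputs.

Second,
\begin{align}
\varphi_\ens(t_1+t_2)=\E\,\varphi_{\ens_{t_1}^{O_1}}(t_2)\,.
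\label{eq:semigroup}
\end{align}
To see this, run two steps in succession, with parameters $\theta_1,\theta_2$ and records $O_1,O_2$.
Let $\theta=\theta_1+(1-\theta_1)\theta_2$, $c_1=\sqrt{\theta_1/\theta}$, and $c_2=\sqrt{(1-\theta_1)\theta_2/\theta}$.
Rotate the records to $O=c_1O_1+c_2O_2$ and $O^\perp=c_2O_1-c_1O_2$.
The map $(Y,W_1,W_2)\mapsto(Y_{t_1+t_2},U,U^\perp)$ is orthogonal, and the coefficients of $Y$ are $(\sqrt{1-\theta},\sqrt{\theta},0)$.
On a coherent input, $V$ and $V^\perp$ are independent Gaussians of variance $N+1$, with means $\sqrt{\theta\eta}\,\alpha$ and $0$.
So the two steps amount to one step with record $O$, together with a variable $O^\perp$ that is independent of everything else. This proves (\ref{eq:semigroup}).

\subsection{A Short Step}
\begin{lemma}
\label{lemm:step}
For every regular ensemble and all $t>0$,
\begin{align}
\varphi_\ens(t)-\varphi_\ens(0)\geq-ct\,\big(1+\trace(\sigma\hn)\big)\,,\qquad
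\liminf_{t\downarrow0}\frac{\varphi_\ens(t)-\varphi_\ens(0)}{t}\geq0\,.
\end{align}
\end{lemma}
\begin{proof}
Write $\bar\sigma=\Pset_t\sigma$. We have $\E D(\sigma^O\|\tau_x)=D(\bar\sigma\|\tau_x)+\E D(\sigma^O\|\bar\sigma)$, and all terms are finite by (\ref{eq:Dthermal}). Together with (\ref{eq:chain}), this gives
\begin{align}
\varphi_\ens(t)-\varphi_\ens(0)=\big[D(\bar\sigma\|\tau_x)-D(\sigma\|\tau_x)\big]+\mathsf{A}_t-\mathsf{B}_t+\frac{\theta\Eset}{\nu}\,,
\label{eq:increment}
\end{align}
where
\begin{align}
\mathsf{A}_t=\E D(\sigma^O\|\bar\sigma)+D(P_O\|\gamma_*)\geq0\,,\qquad
\mathsf{B}_t=\E D(P_{V|Y}\|\gamma_{N+1})\,.
\end{align}
By Lemma~\ref{lemm:production}, the bracket in (\ref{eq:increment}) is at least $-t\,\mathsf{I}(\sigma)$.

\emph{The term $\mathsf{B}_t$.}
For a coherent input, the density of $V$ with respect to $\gamma_{N+1}$ is
\begin{align*}
\exp\left(\frac{2\sqrt{\theta\eta}\,\mathrm{Re}(V^*\cdot\alpha)-\theta\eta|\alpha|^2}{N+1}\right)\,.
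\end{align*}
For the input $\rho_y$, expand in powers of $\alpha^*,\alpha$ and substitute the normally ordered moments of $\rho_y$.
The series terminates, since $\rho_y$ is supported on $\Hset_K$. The density is thus $1+r$, where $\int r\,d\gamma_{N+1}=0$ and
\begin{align*}
r=\frac{2\sqrt{\theta\eta}}{N+1}\,\mathrm{Re}\sum_iV_i^*\,\trace(\rho_y\ha_i)+r'\,,\qquad\norm{r'}_{L^3(\gamma_{N+1})}\leq c\,\theta\,.
\end{align*}
Using $(1+r)\log(1+r)\leq r+r^2/2+|r|^3$ for $r\geq-1$, we obtain, for all $\theta\in(0,1)$,
\begin{align}
\mathsf{B}_t\leq\frac{\theta\Eset_0}{N+1}+c\,\theta^{3/2}\,.
\label{eq:Bt}
\end{align}
As $\Eset_0\leq\eta K$, the first claim follows from (\ref{eq:increment}) and Lemma~\ref{lemm:production}.

\emph{The term $\mathsf{A}_t$.}
Fix bounded operators $f_i,h_i$, and define the self-adjoint operator
\begin{align*}
\Theta(O)=\sqrt{\theta}\sum_{i=1}^n\left[\frac{U_if_i^\dagger+U_i^*f_i}{v}+\frac{V_ih_i^\dagger+V_i^*h_i}{N+1}\right]\,.
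\end{align*}
Apply the Gibbs variational principle to each $\sigma^O$, and then to $P_O$. This gives
\begin{align}
\mathsf{A}_t\geq\E\,\trace\big[\sigma^O\Theta(O)\big]-\log\int\trace\,e^{\log\bar\sigma+\Theta(o)}\,\gamma_*(do)\,.
\label{eq:Gibbs}
\end{align}
By (\ref{eq:moments}) and the strong continuity of $\Pset_t$, the first term is
\begin{align*}
2\theta\,\mathrm{Re}\sum_i\left[\frac{\trace(f_i^\dagger(Z_i-X_i))}{v}+\frac{\trace(h_i^\dagger X_i)}{N+1}\right]+o(\theta)\,.
\end{align*}
For the second term, use the Dyson series. By H\"older's inequality, its term of order $k$ is at most $\norm{\Theta}^k/k!$ in absolute value, so
\begin{align*}
\trace\,e^{\log\bar\sigma+\Theta}\leq1+\trace(\bar\sigma\Theta)+\frac12\int_0^1\trace(\Theta\bar\sigma^{1-u}\Theta\bar\sigma^u)\,du+\norm{\Theta}^3e^{\norm{\Theta}}\,.
\end{align*}
Under $\gamma_*$, the linear term has mean zero, and the remainder has mean $O(\theta^{3/2})$.
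Moreover, $\norm{\bar\sigma^u-\sigma^u}_{1/u}\leq\norm{\bar\sigma-\sigma}_1^u\to0$ in Schatten norms \cite{Ando}. Hence $\int_0^1\trace(f^\dagger\bar\sigma^{1-u}f\bar\sigma^u)\,du\to\Qset_L(f)$ for every bounded $f$.
The logarithm in (\ref{eq:Gibbs}) is therefore at most
\begin{align*}
\theta\sum_i\left[\frac{\Qset_L(f_i)}{v}+\frac{\Qset_L(h_i)}{N+1}\right]+o(\theta)\,.
\end{align*}
Divide by $t$, let $t\downarrow0$, and then optimize over $f_i,h_i$ using (\ref{eq:dual}):
\begin{align}
\liminf_{t\downarrow0}\frac{\mathsf{A}_t}{t}\geq\sum_{i=1}^n\left[\frac{\norm{Z_i-X_i}_L^2}{v}+\frac{\norm{X_i}_L^2}{N+1}\right]\,.
\label{eq:At}
\end{align}
The second claim follows from (\ref{eq:increment}), (\ref{eq:Bt}), (\ref{eq:At}), and Lemma~\ref{lemm:key}.
\end{proof}

\subsection{Completion of the Proof}
Fix a regular ensemble, and write $\varphi=\varphi_\ens$.
By (\ref{eq:moments}), $\E\,\trace(\sigma^O\hn)\leq\trace(\sigma\hn)+nx$ at all times.
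Thus, by (\ref{eq:semigroup}) and the first part of Lemma~\ref{lemm:step}, $\varphi(t)+c_\ens t$ is nondecreasing for some finite $c_\ens$.
The same bound permits the use of Fatou's lemma in (\ref{eq:semigroup}). By the second part of Lemma~\ref{lemm:step}, $\varphi'(t)\geq0$ wherever the derivative exists.
A nondecreasing function is differentiable almost everywhere, and its increments are at least the integral of its derivative. Applying this to $\varphi(t)+c_\ens t$,
\begin{align}
G(\ens)=\varphi(0)\leq\varphi(t)\qquad\text{for all }t>0\,.
\label{eq:monotone}
\end{align}

Finally, $\tau_x=\int\Dset_y(\tau_N)\,\gamma_v(dy)$. By data processing and the chain rule, every regular ensemble satisfies
\begin{align*}
G(\ens)\leq\int D(\channel(\rho_y)\|\tau_N)\,\mu(dy)\,.
\end{align*}
The function $\rho\mapsto D(\channel(\rho)\|\tau_N)$ is continuous on the compact set of states on $\Hset_K$, and it vanishes at the vacuum.
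So for each $\epsilon>0$ there is a constant $c_\epsilon$ such that $G(\ens)\leq\epsilon+c_\epsilon\Eset$ for all regular ensembles.
Applied to $\ens_t^O$, this gives $\varphi(t)\leq\epsilon+c_\epsilon e^{-t}\Eset$.
Letting $t\to\infty$ and then $\epsilon\to0$ in (\ref{eq:monotone}), we conclude that $G(\ens)\leq0$.
\qed

\section{Proof of Theorem~\ref{theo:main}}
\label{app:main}
We associate with a triple $(T,v,\Delta)$ the planar vectors
\begin{align}
w=\big(\sqrt{Q-\Delta},\sqrt{\Delta}\big)\,,\qquad z=\big(\sqrt{T-v},\sqrt{v}\big)\,.
\label{eq:wz}
\end{align}
Then $|w|^2=Q$, $|z|^2=T$, and (\ref{eq:feasible}) reads $|z-w|^2\leq P$.

\subsection{Achievability Proof}
We use Gel'fand--Pinsker binning, as in \cite{Pereg}, with a likelihood encoder \cite{Cuff}.
By moving $z$ slightly towards $w$, we may assume that $|z-w|^2<P$.
Given $0<R<\inR(T,v,\Delta)$, choose $\widetilde{R}$ such that
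\begin{align}
\widetilde{R}>\log\frac{Q}{\Delta}\,,\qquad R+\widetilde{R}<g(T+N)-g(v+N)\,.
\label{eq:rates}
\end{align}

\subsubsection{Classical Code Construction}
Draw independent codewords $u(m,\ell)\sim\gamma_1$, for $m\in[1:e^{nR}]$ and $\ell\in[1:e^{n\widetilde{R}}]$.

\subsubsection{Encoding and Decoding}
Given $(m,s)$, Alice selects $\ell$ with probability proportional to $\exp(-|s-w_1u(m,\ell)|^2/\Delta)$. With $u=u(m,\ell)$, she computes
\begin{align}
\sqrt{\eta}\,\alpha=z_1u+\frac{z_2}{w_2}(s-w_1u)-s\,.
\end{align}
She sends $|\alpha\rangle$ if $|\alpha|^2\leq nN_A$, and the vacuum otherwise.
Bob decodes $(m,\ell)$ with a measurement designed for the states $\Dset_{z_1u(m,\ell)}(\tau_{v+N})$.

\subsubsection{Analysis of Probability of Error}
Consider an ideal experiment in which $\ell$ is uniform and $S=w_1u(M,\ell)+w_2W$, with an independent $W\sim\gamma_1$.
The conditional law of $\ell$, given the codebook and $(M,S)$, is the one that Alice uses.
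By the soft covering lemma \cite{HanVerdu,Cuff}, an i.i.d. codebook whose rate exceeds the mutual information produces the i.i.d. output law, up to a vanishing expected total variation.
Here, the mutual information is $\log(Q/\Delta)$. So the actual and ideal experiments differ by $o(1)$ in total variation, on average over codebooks.

In the ideal experiment, $\sqrt{\eta}\,\alpha=(z_1-w_1)u+(z_2-w_2)W$. By the law of large numbers, the probability that Alice resorts to the vacuum tends to zero.
If this replacement is ignored, then Bob's state given $(m,\ell)$ is exactly $\Dset_{z_1u(m,\ell)}(\tau_{v+N})$.
This is a memoryless classical-quantum channel with finite output entropy and Holevo information $g(T+N)-g(v+N)$.
For such a channel, an i.i.d. codebook of any smaller rate can be decoded with vanishing expected error \cite{Holevo98,HayashiNagaoka}.
By (\ref{eq:rates}), some codebook therefore has vanishing error in the actual experiment.
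The encoder can be made deterministic by choosing the best $\ell$ for each $(m,s)$.

\subsection{Converse Proof}
Consider any code, and let $\sigma_m=\E\,\Dset_S(\channel(\rho^{m,S}))$.
By Fano's inequality and the Holevo bound, it suffices to show that $I(M;B^n)=H(\E\sigma_M)-\E H(\sigma_M)$ is at most $n\,\inC(P,Q,N)$.

Let $\langle\cdot\rangle$ denote the expectation in $\rho^{M,S}$, averaged over $(M,S)$. Set $\hat\zeta_i=\sqrt{\eta}\,\ha_i+S_i$ and
\begin{align}
T=\frac1n\sum_i\langle\hat\zeta_i^\dagger\hat\zeta_i\rangle\,,\qquad
\Gamma=\frac1n\sum_i\mathrm{Re}\langle S_i^*\hat\zeta_i\rangle\,.
\end{align}
For real $t$,
\begin{align}
e(t)\equiv\frac1n\sum_i\big\langle(\hat\zeta_i-tS_i)^\dagger(\hat\zeta_i-tS_i)\big\rangle=T-2t\Gamma+t^2Q\geq0\,.
\end{align}
Hence $|\Gamma|\leq\sqrt{QT}$, while (\ref{eq:power}) states that $e(1)\leq P$.
The average output has $n(T+N)$ photons, so $H(\E\sigma_M)\leq ng(T+N)$.

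Fix $t,v>0$. For each $m$, the state $\sigma_m$ is the output of the ensemble with the classical vector $Y=tS$ and the states $\Dset_{(1-t)S/\sqrt{\eta}}(\rho^{m,S})$.
Since $S$ is independent of $M$, we have $Y\sim\gamma_{t^2Q}$ for every message. The cost, averaged over the messages, is $n\,e(t)$.
With $\Delta=v/t^2$, Theorem~\ref{theo:ineq} gives
\begin{align}
\frac1n\,\E D(\sigma_M\|\tau_{v+N})\leq\frac{Q}{\Delta}-1-\log\frac{Q}{\Delta}+\frac{e(t)}{\nu(v)}\,.
\label{eq:convD}
\end{align}
By (\ref{eq:Dthermal}), it follows that
\begin{align}
\frac1nI(M;B^n)\leq\inR(T,v,\Delta)+r\,,\qquad
r=\frac{Q}{\Delta}-1-g'(v+N)(T-v)+\frac{e(t)}{\nu(v)}\,.
\label{eq:convR}
\end{align}
The parameters $v$ and $\Delta$, with $t=\sqrt{v/\Delta}$, are still free. There are three cases.

If $\Gamma\leq0$, then $T+Q\leq P$, and the triple $(T,0,Q)$ is feasible.
Each $\sigma_m$ is an output of $\channel$, so Theorem~\ref{theo:clean} gives $\frac1nI(M;B^n)\leq g(T+N)-g(N)=\inR(T,0,Q)$.

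If $\Gamma=\sqrt{QT}>0$, take $v=T$ and $\Delta=Q$. This triple is feasible, and $e(t)=r=0$.

Otherwise, $\Gamma=\sqrt{QT}\cos\phi$ with $T>0$ and $0<\phi<\frac\pi2$. For $0<\psi\leq\frac\pi2-\phi$, set
\begin{align}
v=T\sin^2\psi\,,\qquad\Delta=Q\sin^2(\psi+\phi)\,,\qquad\epsilon=v\,g'(v+N)\in(0,1)\,.
\end{align}
The vectors (\ref{eq:wz}) then make an angle $\phi$, so $e(t)=|z-tw|^2$ for all $t$. In particular, the triple is feasible.
As $\psi\downarrow0$, we have $\epsilon\cot\psi\to0$, even when $N=0$. By the intermediate value theorem, we can choose $\psi$ such that
\begin{align}
\epsilon\cot\psi=\cot(\psi+\phi)\,.
\end{align}
For this choice and $t=z_2/w_2$,
\begin{align*}
\frac{Q}{\Delta}-1=\epsilon^2\cot^2\psi\,,\qquad
g'(v+N)(T-v)=\epsilon\cot^2\psi\,,\qquad
e(t)=v(1-\epsilon)^2\cot^2\psi\,.
\end{align*}
Since $v/\nu(v)=\epsilon/(1-\epsilon)$, we obtain $r=[\epsilon^2-\epsilon+\epsilon(1-\epsilon)]\cot^2\psi=0$.

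In every case, $\frac1nI(M;B^n)$ is bounded by the rate of a feasible triple.
\qed

\section{Proof of Corollary~\ref{coro:main}}
\label{app:coro}
In terms of the vectors (\ref{eq:wz}), the objective is
\begin{align}
g(|z|^2+N)-g(z_2^2+N)+\log\frac{w_2^2}{|w|^2}\,.
\label{eq:objective}
\end{align}
We may allow coordinates of either sign, since taking absolute values preserves (\ref{eq:objective}) and does not increase $|z-w|$.

\subsection*{Part 3}
For the upper bound, take $t=1$ and $v=Q$ in (\ref{eq:convD}), and use $I(M;B^n)\leq\E D(\sigma_M\|\tau_{Q+N})$.

For the lower bound, take independent $X\sim\gamma_P$ and $S\sim\gamma_Q$, for a single mode.
Let $w$ and $z$ be the coordinates of $S$ and $X+S$ in an orthonormal basis of their real span, whose first vector is proportional to $X+tS$.
This gives the feasible triple
\begin{align}
T=P+Q\,,\qquad\Delta=\frac{PQ}{P+t^2Q}\,,\qquad v=(1-t)^2\Delta\,,
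\label{eq:CostaTriple}
\end{align}
whose rate is $\inR_{\text{DPC}}(t)$.
Let $\nu_*=\nu(P+Q)$. For $0<u\leq T$, we have $g'(u+N)=1/(u+\nu(u))\geq1/(u+\nu_*)$. Hence
\begin{align*}
\inR_{\text{DPC}}(t)\geq\log\frac{T+\nu_*}{v+\nu_*}-\log\frac{Q}{\Delta}\,.
\end{align*}
At $t=P/(P+\nu_*)$, the right-hand side equals $\log(1+P/\nu_*)$, as in \cite{Costa}.
This proves (\ref{eq:sandwich}), and the capacity per photon follows by letting $P\to0$.

\subsection*{Part 2}
Let $(w,z)$ be a maximizer with nonnegative coordinates. Then $w_2>0$, and $z_1>0$ because the capacity is positive.
The function (\ref{eq:objective}) is continuously differentiable near this point, even if $N=0$, and its derivative in $z_2$ vanishes at $z_2=0$.
Let $\lambda\geq0$ be the multiplier of the constraint $|z-w|^2\leq P$, and let $\beta_T=g'(T+N)$. Stationarity in $z_1$ gives
\begin{align}
\beta_Tz_1=\lambda(z_1-w_1)\,.
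\label{eq:KKT1}
\end{align}
Thus $\lambda>0$ and $|z-w|^2=P$. If $z_2$ were zero, stationarity in $z_2$ would give $w_2=0$. So $0<v<T$.
With $\beta_v=g'(v+N)$, stationarity in $z_2$ and in the angle of $w$ gives
\begin{align}
(\beta_v-\beta_T)z_2=\lambda(w_2-z_2)\,,\qquad
\frac{w_1}{w_2}=\lambda(z_1w_2-z_2w_1)\,.
\label{eq:KKT2}
\end{align}
Together, (\ref{eq:KKT1}) and (\ref{eq:KKT2}) imply $w_1=\beta_vz_1z_2w_2$. Therefore,
\begin{align}
\lambda\,w\cdot(z-w)=\beta_Tz_1w_1-(\beta_v-\beta_T)z_2w_2
=\beta_T\beta_vz_2w_2\,[\nu(v)-\nu(T)]<0\,.
\label{eq:negative}
\end{align}
Hence $T=P+Q+2w\cdot(z-w)<P+Q$.
The maximum of $\inR$ over feasible triples with $T=P+Q$ is attained, so it is strictly below the capacity. By (\ref{eq:CostaTriple}), so is $\sup_t\inR_{\text{DPC}}(t)$.

\subsection*{Part 1}
At a maximizer, replace $w$ by $(1-\epsilon)w$ for a small $\epsilon>0$.
This preserves (\ref{eq:objective}), and by (\ref{eq:negative}) the power constraint becomes strict.
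Increasing $z_1$ then shows that $C(P,(1-\epsilon)^2Q,N)>C(P,Q,N)$.
For $0<Q_1<Q_2$, the maximum of the capacity over $Q\in[Q_1,Q_2]$ is attained by compactness, and by the last inequality it is attained only at $Q_1$. This proves strict monotonicity.
Finally, $C(P,Q,N)\leq g((\sqrt{P}+\sqrt{Q})^2+N)-g(N)$, which tends to $C_0(P,N)$ as $Q\to0$. Hence $C(P,Q,N)<C_0(P,N)$ for every $Q>0$.

\subsection*{Part 4}
Every feasible triple satisfies $|\sqrt{T}-\sqrt{Q}|\leq\sqrt{P}$ and $\sqrt{\Delta}\leq\sqrt{P}+\sqrt{v}$.
The first inequality implies that $g(T+N)-\log Q\to1$ uniformly as $Q\to\infty$, and the second then gives the upper bound.
Conversely, for any fixed $v$, the choice $\Delta=(\sqrt{P}+\sqrt{v})^2$ and $T=Q-\Delta+v$ is feasible for all large $Q$.
\qed

\begin{thebibliography}{99}

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp. 19--31, 1980.

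\bibitem{Costa}
M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp. 439--441, 1983.

\bibitem{ChenWornell}
B.~Chen and G.~W. Wornell, ``Quantization index modulation: A class of provably good methods for digital watermarking and information embedding,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~4, 2001.

\bibitem{WSS}
H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

\bibitem{GGLMSY}
V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro, and H.~P. Yuen, ``Classical capacity of the lossy bosonic channel: The exact solution,'' \emph{Phys. Rev. Lett.}, vol.~92, 027902, 2004.

\bibitem{GGCH}
V.~Giovannetti, R.~Garc\'ia-Patr\'on, N.~J. Cerf, and A.~S. Holevo, ``Ultimate classical communication rates of quantum optical channels,'' \emph{Nat. Photon.}, vol.~8, pp. 796--800, 2014.

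\bibitem{Pereg}
U.~Pereg, ``Communication over quantum channels with parameter estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022. arXiv:2001.00836.

\bibitem{PeregISIT}
U.~Pereg, ``Bosonic dirty paper coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021. arXiv:2101.00595.

\bibitem{GHG}
V.~Giovannetti, A.~S. Holevo, and R.~Garc\'ia-Patr\'on, ``A solution of Gaussian optimizer conjecture for quantum channels,'' \emph{Commun. Math. Phys.}, vol. 334, pp. 1553--1571, 2015.

\bibitem{BCN}
H.~Boche, N.~Cai, and J.~N\"otzel, ``The classical-quantum channel with random state parameters known to the sender,'' \emph{J. Phys. A}, vol.~49, 195302, 2016.

\bibitem{AHW}
A.~Anshu, M.~Hayashi, and N.~A. Warsi, ``Secure communication over fully quantum Gel'fand-Pinsker wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~9, 2020.

\bibitem{DTG}
G.~De~Palma, D.~Trevisan, and V.~Giovannetti, ``Gaussian states minimize the output entropy of one-mode quantum Gaussian channels,'' \emph{Phys. Rev. Lett.}, vol. 118, 160503, 2017.

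\bibitem{BeigiMehrabi}
S.~Beigi and H.~Mehrabi, ``From qubit tensorization to Gaussian optimizers in bosonic systems,'' arXiv:2610.28902, 2026.

\bibitem{EPnI}
OpenAI, ``The entropy photon-number inequality,'' preprint, github.com/openai/math, Sept. 2026.

\bibitem{ALG}
G.~Adesso, L.~Lami, and V.~Giovannetti, ``Classical capacity of single-mode bosonic Gaussian channels,'' arXiv:2610.22308, 2026.

\bibitem{KonigSmith}
R.~K\"onig and G.~Smith, ``The entropy power inequality for quantum systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~3, 2014.

\bibitem{CarlenMaas}
E.~A. Carlen and J.~Maas, ``Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance,'' \emph{J. Funct. Anal.}, vol. 273, no.~5, 2017.

\bibitem{GengNair}
Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

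\bibitem{Eldan}
R.~Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol.~23, pp. 532--569, 2013.

\bibitem{KuboAndo}
F.~Kubo and T.~Ando, ``Means of positive linear operators,'' \emph{Math. Ann.}, vol. 246, pp. 205--224, 1980.

\bibitem{Petz}
D.~Petz, ``Monotone metrics on matrix spaces,'' \emph{Linear Algebra Appl.}, vol. 244, pp. 81--96, 1996.

\bibitem{GolsePaul}
F.~Golse and T.~Paul, ``The Schr\"odinger equation in the mean-field and semiclassical regime,'' \emph{Arch. Ration. Mech. Anal.}, vol. 223, pp. 57--94, 2017.

\bibitem{AltschulerChewi}
J.~M. Altschuler and S.~Chewi, ``Shifted composition I: Harnack and reverse transport inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, no.~1, 2025.

\bibitem{PolyanskiyWu}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

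\bibitem{Berezin}
F.~A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR-Izv.}, vol.~6, pp. 1117--1151, 1972.

\bibitem{Lieb}
E.~H. Lieb, ``The classical limit of quantum spin systems,'' \emph{Commun. Math. Phys.}, vol.~31, pp. 327--340, 1973.

\bibitem{OhyaPetz}
M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem{HolevoBook}
A.~S. Holevo, \emph{Quantum Systems, Channels, Information}. De Gruyter, 2012.

\bibitem{Ando}
T.~Ando, ``Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$,'' \emph{Math. Z.}, vol. 197, pp. 403--409, 1988.

\bibitem{Cuff}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{HanVerdu}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{Holevo98}
A.~S. Holevo, ``Quantum coding theorems,'' \emph{Russ. Math. Surv.}, vol.~53, no.~6, pp. 1295--1331, 1998.

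\bibitem{HayashiNagaoka}
M.~Hayashi and H.~Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.

\end{thebibliography}

\end{document}
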